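\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A direct proof of global existence and decay below the ground state for the energy-critical heat equation in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gustafson and Roxanas proved that a solution of $u_t=\Delta u+|u|^2u$ in $\R^4$ is global and tends to zero in $\dot H^1$ if its initial energy is at most that of the ground state $W$ and its initial $\dot H^1$-norm is less than that of $W$. We give a short proof with no compactness argument. Testing the equation against $|u|\bar u$ and applying a sharp Gagliardo--Nirenberg inequality shows that, below $W$, the norm $\|u_t\|_{L^2}$ controls $\|u\|_{L^6}^3$ at almost every time. Energy dissipation then bounds the critical space-time norm, with an explicit constant.
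\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns complex-valued solutions of
\begin{equation}\label{CP}
  u_t=\Delta u+|u|^2u,\qquad u(0)=u_0\in\dot H^1(\R^4),
\end{equation}
where $\dot H^1(\R^4)=\{f\in L^4(\R^4;\C):\nabla f\in L^2\}$ is normed by $\|\nabla f\|_2$. Throughout, $\|\cdot\|_p$ is the $L^p(\R^4)$ norm, and unmarked integrals are over $\R^4$. The flow decreases the energy
\[
  E(f)=\frac12\|\nabla f\|_2^2-\frac14\|f\|_4^4 ,
\]
and both terms of $E$ are unchanged by the symmetry $u\mapsto\lambda u(\lambda^2t,\lambda x)$ of the equation. The ground state
\[
  W(x)=\Big(1+\frac{|x|^2}{8}\Big)^{-1},\qquad \Delta W+W^3=0,
\]
is a time-independent solution, and it is an extremal for the Sobolev inequality.

Each $u_0$ generates a unique solution on a maximal interval $[0,T_{max})$; see Proposition~\ref{lwp}. We reprove the following result of Gustafson and Roxanas \cite[Theorem 1.1]{GR}, and add to it the estimate \eqref{logbound}.

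\begin{theorem}\label{main}
Suppose that $u_0\in\dot H^1(\R^4)$ and
\begin{equation}\label{hyp}
  E(u_0)\le E(W),\qquad \|\nabla u_0\|_2<\|\nabla W\|_2 .
\end{equation}
Then $T_{max}=\infty$ and $\|\nabla u(t)\|_2\to0$ as $t\to\infty$. If $E(u_0)<E(W)$, then also
\begin{equation}\label{logbound}
  \int_0^\infty\!\!\int|u|^6\,dx\,dt\le\frac{27\pi^2}{8}\,\log\frac{E(W)}{E(W)-E(u_0)} .
\end{equation}
\end{theorem}

The example $u=W$ shows that the second inequality in \eqref{hyp} must be strict. The logarithmic growth in \eqref{logbound} is also optimal; see Remark~\ref{optimal}.

The proof rests on one inequality for functions of $x$ alone:
\begin{equation}\label{keyintro}
  (1-\theta)\,\|f\|_6^3\le\frac98\,\theta\,\big\|\Delta f+|f|^2f\big\|_2,
  \qquad \theta=\frac{\|f\|_4^2}{\|W\|_4^2}.
\end{equation}
For $f=u(t)$, the norm on the right is $\|u_t\|_2$, which is square integrable in time by energy dissipation. Under \eqref{hyp}, $\theta$ stays below $1$ and away from it. Hence $u\in L^6_{t,x}$, which gives both global existence and decay.

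Section~\ref{ingredients} contains the local theory and the variational inequalities we need. We prove \eqref{keyintro} in Section~\ref{coercivity} and the theorem in Section~\ref{global}. Beyond textbook facts on Sobolev spaces and the linear heat equation, the only result we quote is the sharp Sobolev inequality of Aubin and Talenti.

Threshold theorems of this kind go back to the potential well method \cite{PS}; see \cite{QS} for the parabolic literature. Ishiwata \cite{I} treated the critical equation on the whole space for data in $H^1\cap L^\infty$. The proof in \cite{GR} follows the scheme of Kenig and Merle \cite{KM}. It extracts a minimal counterexample by a profile decomposition and a perturbation theorem, and excludes it by local regularity, backward uniqueness and unique continuation. A separate splitting argument gives the decay of global solutions. Chikami, Ikeda and Taniguchi \cite{CIT}, working on the Hardy--Sobolev equation, found a simpler rigidity step that avoids backward uniqueness. Ikeda, Niche and Planas \cite{INP} used it to prove global existence and decay under \eqref{hyp} in every dimension $d\ge3$. Theirs is the simplest earlier proof we know. It still needs the profile decomposition, the decoupling of nonlinear profiles, the perturbation theorem and a minimal counterexample, and it gives no explicit bound. Here \eqref{keyintro} replaces all of these, for $d=4$.

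Several of our ingredients are borrowed. Lemma~\ref{GN} is a case of the sharp Gagliardo--Nirenberg inequalities of Del Pino and Dolbeault \cite{DD}, and its proof by adding two variables is due to Bakry; see \cite{BGL,CF}. Blanchet, Carlen and Carrillo \cite{BCC} used the two-dimensional member of the same family for the Keller--Segel equation at critical mass. Bounding a critical space-time norm by the dissipation is familiar from Struwe's work on the harmonic map flow \cite{St}, where the local energy is assumed small. An elliptic estimate also enters the recent study \cite{CLSZ} of critical Ginzburg--Landau flows on three-manifolds. The trapping argument in Section~\ref{global} is the usual one \cite{PS,KM}, and the passage from a finite $L^6_{t,x}$ norm to decay is essentially that of \cite[Section 3]{GR}. What appears to be new is \eqref{keyintro}, which holds all the way up to the threshold, and its use for \eqref{CP}.

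\section{Analytical ingredients}\label{ingredients}

\subsection{Local theory}

This subsection is standard (compare \cite[Section 2.1]{GR}); we include the proofs because they are short. For a time interval $I$ put $S_I(u)=\int_I\|u(t)\|_6^6\,dt$.

\begin{definition}
A solution of \eqref{CP} on $[0,T)$ is a function $u\in C([0,T);\dot H^1)$ such that $u\in L^6$ and $u_t,D^2u\in L^2$ on $[0,T']\times\R^4$ for each $T'<T$, and
\begin{equation}\label{duhamel}
  u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}(|u|^2u)(s)\,ds .
\end{equation}
\end{definition}

The further condition $\nabla u\in L^3_{t,x}$ imposed in \cite{GR} is automatic, since $\|\nabla f\|_3^3\lesssim\|\nabla f\|_2\|D^2f\|_2^2$.

Let $w_0\in\dot H^1$ and $F\in L^2_{t,x}$. The function $w(t)=e^{t\Delta}w_0+\int_0^te^{(t-s)\Delta}F(s)\,ds$ is continuous in $\dot H^1$ and solves $w_t=\Delta w+F$ with $w_t,D^2w\in L^2_{t,x}$. Moreover
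\begin{equation}\label{kinetic}
  \frac{d}{dt}\|\nabla w\|_2^2=-2\re\int\Delta\bar w\,w_t\le\|F\|_2^2-\|\Delta w\|_2^2 .
\end{equation}
The embedding $\dot H^{4/3}\subset L^6$ and interpolation give
\begin{equation}\label{embed}
  \|f\|_6^3\lesssim\|\nabla f\|_2^2\,\|\Delta f\|_2 .
\end{equation}
Together these yield, on any interval $[0,T]$ and with a constant independent of $T$,
\begin{equation}\label{linear}
  \|\nabla w\|_{L^\infty_tL^2_x}+\|w\|_{L^6_{t,x}}\lesssim\|\nabla w_0\|_2+\|F\|_{L^2_{t,x}} .
\end{equation}

\begin{proposition}\label{lwp}
For every $u_0\in\dot H^1$, problem \eqref{CP} has a unique solution on a maximal interval $[0,T_{max})$. If $S_{[0,T_{max})}(u)<\infty$, then $T_{max}=\infty$. The function $E(u(t))$ is locally absolutely continuous on $[0,T_{max})$, with
\begin{equation}\label{dissipation}
  \frac{d}{dt}E(u(t))=-\|u_t\|_2^2\qquad\text{for a.e. }t .
\end{equation}
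\end{proposition}

\begin{proof}
In space-time norms, $\||u|^2u-|v|^2v\|_{L^2}\lesssim(\|u\|_{L^6}^2+\|v\|_{L^6}^2)\|u-v\|_{L^6}$. So by \eqref{linear}, the right side of \eqref{duhamel} is a contraction of a small ball in $L^6([0,T]\times\R^4)$, once $T$ is so small that $e^{t\Delta}u_0$ is small in that space. The fixed point has the required regularity because $|u|^2u\in L^2_{t,x}$. The same estimate on short intervals gives uniqueness.

If $T_{max}$ and $S_{[0,T_{max})}(u)$ were both finite, then $|u|^2u$ would lie in $L^2([0,T_{max}]\times\R^4)$. Thus $u(t)$ would converge in $\dot H^1$ as $t\to T_{max}$, and the solution could be continued.

Finally, $\partial_t|u|^4=4\re(|u|^2\bar u\,u_t)$ is integrable on $[0,T']\times\R^4$ for $T'<T_{max}$. Combining this with the identity in \eqref{kinetic} gives \eqref{dissipation}.
\end{proof}

\subsection{Variational estimates}

We use the following theorem with $n=4$ and $n=6$.

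\begin{theorem}[Aubin \cite{A}, Talenti \cite{T}]\label{AT}
Let $n\ge3$. Among nonzero $U\in L^{2n/(n-2)}(\R^n)$ with $\nabla U\in L^2(\R^n)$, the quotient $\|U\|_{L^{2n/(n-2)}}/\|\nabla U\|_{L^2}$ is maximized by $U(z)=(1+|z|^2/8)^{-(n-2)/2}$.
\end{theorem}

For $k>2$, polar coordinates give $\int W^k=64\pi^2/((k-1)(k-2))$. Multiplying $-\Delta W=W^3$ by $W$ and by $W^2$, we find, with $m:=16\pi^2/3$,
\begin{equation}\label{Wvalues}
  \int|\nabla W|^2=\int W^4=2m,\qquad 2\int W|\nabla W|^2=\int W^5=m .
\end{equation}
In particular $E(W)=\frac14\|W\|_4^4=8\pi^2/3$. The case $n=4$ of Theorem~\ref{AT} now reads
\begin{equation}\label{sobolev}
  \|W\|_4^2\,\|f\|_4^2\le\|\nabla f\|_2^2 ,
\end{equation}
and this holds for complex $f$ because $|\nabla|f||\le|\nabla f|$. Writing
\[
  \theta(f)=\frac{\|f\|_4^2}{\|W\|_4^2},
\]
we deduce from \eqref{sobolev} that
\begin{equation}\label{well}
  \theta(f)\le\frac{\|\nabla f\|_2^2}{\|\nabla W\|_2^2},\qquad
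  1-\frac{E(f)}{E(W)}\le\big(1-\theta(f)\big)^2 .
\end{equation}

The case $n=6$ gives a second inequality on $\R^4$ for which $W$ is extremal.

\begin{lemma}[Sharp Gagliardo--Nirenberg inequality]\label{GN}
Let $v\ge0$ be a compactly supported Lipschitz function on $\R^4$, and put $D(v)=2\int v|\nabla v|^2$. Then
\[
  \int v^5\le\theta(v)\,D(v).
\]
\end{lemma}

\begin{proof}
Assume $v\not\equiv0$ and write $\theta=\theta(v)$, so that $\int v^4=2m\theta^2$. Replacing $v$ by $\lambda v(\lambda x)$ leaves $\theta$ unchanged and multiplies both $\int v^5$ and $D(v)$ by $\lambda$. We may therefore assume $D(v)=m\theta^2$.

For $(x,y)\in\R^4\times\R^2$ set
\[
  s=\frac{v(x)|y|^2}{8},\qquad U(x,y)=\frac{v(x)^2}{(1+s)^2}.
\]
Then $U$ is locally Lipschitz, and almost everywhere
\[
  U^3=\frac{v^6}{(1+s)^6},\qquad
  |\nabla_xU|^2=\frac{4v^2|\nabla v|^2}{(1+s)^6},\qquad
  |\nabla_yU|^2=\frac{2v^5s}{(1+s)^6}.
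\]
Integrate first in $y$. Where $v(x)>0$ we have $dy=8\pi\,ds/v(x)$, and the integrals of $(1+s)^{-6}$ and $s(1+s)^{-6}$ over $(0,\infty)$ are $\frac15$ and $\frac1{20}$. Hence
\[
  \int_{\R^6}U^3=\frac{8\pi}{5}\int v^5,\qquad
  \int_{\R^6}|\nabla U|^2=\frac{8\pi}{5}\Big(2D(v)+\frac12\int v^4\Big)=\frac{8\pi}{5}\cdot3m\theta^2 .
\]
The same computation applies with $W$ in place of $v$. In that case $U=(1+(|x|^2+|y|^2)/8)^{-2}$ is the maximizer in Theorem~\ref{AT} for $n=6$, and by \eqref{Wvalues} the two integrals are $\frac{8\pi}5\cdot m$ and $\frac{8\pi}5\cdot3m$. Comparing the two Sobolev quotients gives $(m^{-1}\int v^5)^{2/3}\le\theta^2$. That is, $\int v^5\le m\theta^3=\theta D(v)$.
\end{proof}

\section{Coercivity below the ground state}\label{coercivity}

\begin{proposition}\label{key}
Let $f\in\dot H^1(\R^4)$ with $\Delta f\in L^2$, and let $\theta=\theta(f)$. Then
\begin{equation}\label{keyineq}
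  (1-\theta)\,\|f\|_6^3\le\frac98\,\theta\,\big\|\Delta f+|f|^2f\big\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{sobolev} and \eqref{embed}, both sides are continuous for the norm $\|\nabla f\|_2+\|\Delta f\|_2$. Cutting off and mollifying, we may therefore assume $f\in C_c^\infty$. We may also assume $\theta<1$, as otherwise there is nothing to prove.

Put $v=|f|$ and $R=\Delta f+|f|^2f$. Since $\re(\bar f\nabla f)=v\nabla v$ and $|\nabla f|\ge|\nabla v|$, integration by parts and Lemma~\ref{GN} give
\[
  -\re\int R\,v\bar f=\int\big(v|\nabla f|^2+v|\nabla v|^2-v^5\big)
  \ge D(v)-\int v^5\ge(1-\theta)D(v).
\]
By Cauchy--Schwarz, the left side is at most $\|R\|_2\|f\|_4^2=\theta\|W\|_4^2\|R\|_2$. By \eqref{sobolev} applied to $v^{3/2}$,
\[
  D(v)=\frac89\,\big\|\nabla(v^{3/2})\big\|_2^2\ge\frac89\,\|W\|_4^2\,\|f\|_6^3 .
\]
Combining these three estimates proves \eqref{keyineq}.
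\end{proof}

\begin{remark}
The multiplier $|f|\bar f$ is chosen because its $L^2$ norm is the scale-invariant quantity $\|f\|_4^2$. H\"older's inequality and \eqref{sobolev} alone give $\int v^5\le\frac98\theta D(v)$, which suffices for $\theta<\frac89$. The role of Lemma~\ref{GN} is to reach the full range $\theta<1$.
\end{remark}

\section{Global existence and asymptotic decay}\label{global}

\begin{proof}[Proof of Theorem~\ref{main}]
On $[0,T_{max})$ consider the continuous functions
\[
  \theta(t)=\theta(u(t)),\qquad \eta(t)=1-\frac{E(u(t))}{E(W)} .
\]
By \eqref{hyp}, \eqref{dissipation} and \eqref{well},
\begin{equation}\label{facts}
  \theta(0)<1,\qquad \eta(0)\ge0,\qquad \eta'=\frac{\|u_t\|_2^2}{E(W)},\qquad \eta\le(1-\theta)^2 .
\end{equation}
For almost every $t$ we have $\Delta u(t)\in L^2$, and Proposition~\ref{key} gives
\begin{equation}\label{pointwise}
  (1-\theta)\|u\|_6^3\le\frac98\,\theta\,\|u_t\|_2 .
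\end{equation}

\emph{Step 1: trapping.} There is $t_0\in[0,T_{max})$ such that $\theta<1$ on $[0,t_0]$ and $\eta(t_0)>0$. Indeed, if $\eta(0)>0$ take $t_0=0$. If $\eta(0)=0$, take any $t_0>0$ with $\theta<1$ on $[0,t_0]$. Were $\eta(t_0)=0$, then $u_t$ would vanish on $[0,t_0]$, and so would $u$ by \eqref{pointwise}. This contradicts $E(u_0)=E(W)>0$.

For $t\ge t_0$ we have $(1-\theta(t))^2\ge\eta(t)\ge\eta(t_0)>0$, so $\theta$ never takes the value $1$. Thus $0\le\theta<1$ and $0<\eta\le1$ on $[t_0,T_{max})$.

\emph{Step 2: the space-time bound.} By \eqref{facts} and \eqref{pointwise}, for almost every $t\in(t_0,T_{max})$,
\[
  \|u\|_6^6\le\frac{81}{64}\,\frac{\|u_t\|_2^2}{(1-\theta)^2}
  \le\frac{81}{64}\,E(W)\,\frac{\eta'}{\eta}=\frac{27\pi^2}{8}\,(\log\eta)' .
\]
Integrating and using $\eta\le1$, we obtain
\[
  S_{[t_0,T_{max})}(u)\le\frac{27\pi^2}{8}\log\frac1{\eta(t_0)}<\infty .
\]
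Since $S_{[0,t_0]}(u)$ is finite too, Proposition~\ref{lwp} gives $T_{max}=\infty$. When $E(u_0)<E(W)$ we have $t_0=0$, and the last display is \eqref{logbound}.

\emph{Step 3: decay.} For $t>\tau\ge0$, Duhamel's formula from time $\tau$ and \eqref{linear} give
\[
  \|\nabla u(t)\|_2\le\big\|e^{(t-\tau)\Delta}\nabla u(\tau)\big\|_2+C\,S_{[\tau,\infty)}(u)^{1/2}.
\]
As $t\to\infty$, the first term tends to zero by Plancherel's theorem and dominated convergence. By Step 2, the second term is arbitrarily small for large $\tau$. Hence $\|\nabla u(t)\|_2\to0$.
\end{proof}

\begin{remark}\label{optimal}
The logarithm in \eqref{logbound} cannot be replaced by a function of slower growth. Take $u_0=(1-\varepsilon)W$, for which $\eta(0)=(2\varepsilon-\varepsilon^2)^2$, and let $h=u-W$. Then $|h_t-\Delta h|\lesssim W^2|h|+|h|^3$, so \eqref{kinetic}, \eqref{embed} and \eqref{sobolev} give
\[
  \frac{d}{dt}\|\nabla h\|_2^2+\|\Delta h\|_2^2\lesssim\|\nabla h\|_2^2+\|\nabla h\|_2^4\|\Delta h\|_2^2 .
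\]
While $\|\nabla h\|_2$ is below a small absolute constant, the last term is absorbed, and Gronwall's inequality gives $\|\nabla h(t)\|_2\lesssim\varepsilon e^{Ct}$. For small $\varepsilon$, the solution therefore stays close to $W$ in $L^4$ for a time $\gtrsim\log(1/\varepsilon)$. During this time $\|u\|_6\gtrsim\|u\|_{L^4(|x|<1)}\gtrsim1$, so $S_{[0,\infty)}(u)\gtrsim\log(1/\eta(0))$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem{BCC} A. Blanchet, E. Carlen and J. A. Carrillo, \emph{Functional inequalities, thick tails and asymptotics for the critical mass Patlak--Keller--Segel model}, J. Funct. Anal. 262 (2012), 2142--2230.

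\bibitem{CF} E. Carlen and A. Figalli, \emph{Stability for a GNS inequality and the log-HLS inequality, with application to the critical mass Keller--Segel equation}, Duke Math. J. 162 (2013), 579--625.

\bibitem{CLSZ} X. Cheng, Z. Lyu, C. Sun and Y. Zheng, \emph{Long time dynamics for complex Ginzburg--Landau equations on three-dimensional Riemannian manifolds}, arXiv:2610.11581.

\bibitem{CIT} N. Chikami, M. Ikeda and K. Taniguchi, \emph{Well-posedness and global dynamics for the critical Hardy--Sobolev parabolic equation}, Nonlinearity 34 (2021), 8094--8142.

\bibitem{DD} M. Del Pino and J. Dolbeault, \emph{Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions}, J. Math. Pures Appl. 81 (2002), 847--875.

\bibitem{GR} S. Gustafson and D. Roxanas, \emph{Global, decaying solutions of a focusing energy-critical heat equation in $\R^4$}, J. Differential Equations 264 (2018), 5894--5927; arXiv:1707.07644.

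\bibitem{INP} M. Ikeda, C. J. Niche and G. Planas, \emph{Global dynamics for the energy-critical nonlinear heat equation}, arXiv:2412.04238.

\bibitem{I} M. Ishiwata, \emph{Asymptotic behavior of strong solutions for nonlinear parabolic equations with critical Sobolev exponent}, Adv. Differential Equations 13 (2008), 349--366.

\bibitem{KM} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006), 645--675.

\bibitem{PS} L. E. Payne and D. H. Sattinger, \emph{Saddle points and instability of nonlinear hyperbolic equations}, Israel J. Math. 22 (1975), 273--303.

\bibitem{QS} P. Quittner and Ph. Souplet, \emph{Superlinear Parabolic Problems: Blow-up, Global Existence and Steady States}, 2nd ed., Birkh\"auser, 2019.

\bibitem{St} M. Struwe, \emph{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. 60 (1985), 558--581.

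\bibitem{T} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976), 353--372.

\end{thebibliography}

\end{document}
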